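\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}

\title{A short proof that surface subgroups survive surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cooper and Long, and also Li, showed that all but finitely many Dehn fillings
of a one-cusped hyperbolic $3$--manifold have a closed surface subgroup. We
give a short proof, built on one induction and Euler's formula.
\end{abstract}

\maketitle

\section{Introduction}

Every closed hyperbolic $3$--manifold has a surface subgroup, by a deep theorem
of Kahn and Markovi\'c \cite{KM}. The case of manifolds obtained by Dehn filling
was settled a decade earlier, by Cooper and Long \cite{CL} and by Li \cite{Li}.
This note gives a simpler proof of their theorem.

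Let $M$ be a compact orientable $3$--manifold whose boundary is a torus and whose
interior is hyperbolic of finite volume. Write $M(\gamma)$ for the filling along
a slope $\gamma$, and $\Delta$ for the geometric intersection number of slopes.

\begin{theorem}\label{surgery}
For all but finitely many slopes $\gamma$, the group $\pi_1M(\gamma)$ contains
the fundamental group of a closed orientable surface of genus at least two.
\end{theorem}

An \emph{essential surface} will mean a connected, two-sided, properly embedded,
$\pi_1$--injective surface $S\subset M$ with $\partial S\neq\emptyset$ and
$\chi(S)<0$. The substance of Theorem~\ref{surgery} is the following.

\begin{theorem}\label{main}
Let $S$ be an essential surface with boundary slope $\alpha$, and suppose that
$\pi_1S$ is geometrically finite. Then there are a constant $K$, a closed
orientable surface $F$ of genus at least two, and a map $g\colon F\to M$, such
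that $F\to M\subset M(\gamma)$ is $\pi_1$--injective whenever
$\Delta(\alpha,\gamma)>K$.
\end{theorem}

This includes \cite[Theorem 1.2]{CL}, in which $S$ is quasifuchsian. (Replace a
one-sided surface by the frontier of its regular neighbourhood.)

\begin{proof}[Proof of \ref{surgery} from \ref{main}]
We use the same two classical inputs as \cite{CL}. A surface is a
\emph{semi-fibre} if it is the fibre of a fibration of $M$ over the circle, or
splits $M$ into two twisted $I$--bundles.
\begin{itemize}
\item (Culler--Shalen \cite{CS1}; in this form, \cite[Corollary 5.9]{CS2}.)
$M$ contains two essential surfaces with distinct boundary slopes
$\alpha_1,\alpha_2$, neither of which is a semi-fibre.
\item (Thurston, Bonahon; see \cite{B}, \cite[Theorem 5.2.18]{CEG} and
\cite[Chapter 10]{He}.) An essential surface whose group is not geometrically
finite is a virtual fibre and hence, being embedded, a semi-fibre.
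\end{itemize}
So Theorem~\ref{main} applies to both surfaces, with constants $K_1,K_2$.
Since $\alpha_1\ne\alpha_2$, only finitely many slopes $\gamma$ satisfy both
$\Delta(\alpha_1,\gamma)\le K_1$ and $\Delta(\alpha_2,\gamma)\le K_2$.
\end{proof}

Here is the plan for Theorem~\ref{main}. The surface $F$ is two copies of $S$
joined by long tubes in $\partial M$. If a loop on $F$ dies in $M(\gamma)$, it
bounds a punctured disc in $M$, on which $S$ cuts out a planar graph. We regard
both the punctures and the passages of the loop through the tubes as vertices.
They have large valence, so many edges are parallel. The limit set of $S$ lies in
a strip, and this forces such edges to be homotopic into $\partial M$. Cutting
along one of them gives a smaller disc of the same kind.

The ingredients have all appeared before. Tubing is due to Freedman and Freedman
\cite{FF}, and the strip is the observation behind \cite[Lemma 2.4]{CL}. The
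closest earlier argument is Li's \cite{Li}, which is also combinatorial and uses
the same surface $F$. Playing parallel edges against a bound on the length of
homotopies across $S$ is the method of \cite{Li} and \cite{BCSZ}; compare
\cite{GL}. Merging punctures along a boundary compression is standard
\cite[Section 3]{A}, and leaving one corner of a loop unconstrained for the sake
of an induction is a device used by Wu \cite[Theorem 4.1]{W}. What we contribute
is the arrangement in Proposition~\ref{loops}. It treats punctures and tubes
together, and makes only one cut, so the disc never has to be made essential.

As a result we need none of the convex hulls, quasigeodesics, negatively curved
fillings or removal of accidental parabolics in \cite{CL}, and no case distinction
according to $|\partial S|$ or to whether $S$ bounds an $I$--bundle. Nor do we
need the $I$--bundle analysis of \cite{Li}, the minimal surfaces of \cite{W}, or
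the convex combination theorem of \cite{BC}. Li's longer argument does give more
in two respects: it bounds $K$ by the topology of $S$, and it avoids the
Thurston--Bonahon theorem.

\section{The proof of \ref{main}}

Identify $M$ with the complement of an open horoball neighbourhood of the cusp.
Its universal cover $\widetilde M$ is then $\mathbf H^3$ with disjoint open
horoballs removed. A \emph{horosphere} will mean a component of
$\partial\widetilde M$, and a \emph{sheet} a component of the preimage of $S$.
Choose coordinates $\partial M=\R^2/\Z^2$ in which $\partial S$ consists of $b$
horizontal circles. The word \emph{straight} refers to these coordinates.

\subsection{Geometrically finite surfaces}

We need one property of a geometrically finite group $H$ with limit set
$\Lambda$: if $p$ is a parabolic fixed point of $H$, then the stabiliser of $p$
acts cocompactly on $\Lambda-\{p\}$. This is part of one of the standard
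definitions \cite{Bow}. For a quasifuchsian group it is immediate, since
$\Lambda-\{p\}$ is a topological line on which a parabolic acts freely.

Let $P$ be a horosphere. The preimage of $\partial S$ in $P$ is a family of
parallel lines $\ell_j$, $j\in\Z$, numbered consecutively. Let $\Sigma_j$ be the
sheet containing $\ell_j$.

\begin{lemma}\label{strip}
\textup{(i)} The sheets $\Sigma_j$ are distinct.

\textup{(ii)} There is an integer $L\ge1$, independent of $P$, such that if
$|i-j|\ge L$ then $P$ is the only horosphere meeting both $\Sigma_i$ and
$\Sigma_j$.
\end{lemma}

\begin{proof}
The group $\pi_1M$ is transitive on horospheres, so it suffices to treat one $P$,
centred at $\infty$ in the upper half space. Its stabiliser is generated by
translations $\alpha$ and $\beta$ of $\mathbf C$ with $\alpha\ell_j=\ell_j$ and
$\beta\ell_j=\ell_{j+b}$. We may take $\alpha$ real, so that
$\operatorname{Im}\beta\ne0$.

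The sheet $\Sigma_j$ is a universal cover of $S$. Its stabiliser $H_j$ is the
covering group, and contains $\alpha$. Since $\chi(S)<0$, a nontrivial covering
transformation preserves at most one boundary line. This proves (i).

An element of $H_j$ fixing $\infty$ therefore preserves $P\cap\Sigma_j=\ell_j$,
and is a power of $\alpha$. So if $\Lambda_j$ is the limit set of $H_j$, then
$\Lambda_j-\{\infty\}$ is compact modulo $\alpha$, and lies in a horizontal strip
of finite width. As $\Lambda_{j+b}=\beta\Lambda_j$, there is an $L$ such that
$\Lambda_i\cap\Lambda_j=\{\infty\}$ whenever $|i-j|\ge L$. Any horosphere meeting
$\Sigma_j$ is centred at the fixed point of a parabolic in $H_j$, hence at a point
of $\Lambda_j$. This proves (ii).
\end{proof}

\subsection{Loops that survive the filling}

For a graph in the plane, a \emph{monogon} or \emph{bigon} is a bounded face
which is an open disc with one or two sides respectively. Distinct edges
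$e_0,\dots,e_m$ are \emph{parallel} if each pair $e_{i-1},e_i$ bounds a bigon.
The following consequence of Euler's formula is proved in
Section~\ref{euler}.

\begin{lemma}\label{planar}
Let $\Gamma$ be a finite graph in the plane with at least two vertices and no
monogon. Suppose that one vertex lies on the unbounded face, and that all the
others have valence greater than $6L$. Then $\Gamma$ has $L+1$ parallel edges
joining two distinct vertices.
\end{lemma}

Orient all the circles of $\partial S$ in the same direction. If $t$ is a loop in
$\partial M$, or a path in $\partial M$ with ends off $\partial S$, let $h(t)$ be
its algebraic intersection number with $\partial S$. A straight $t$ crosses
$\partial S$ exactly $|h(t)|$ times. Fix a slope $\gamma$ and put
\[ d=|h(\gamma)|=b\,\Delta(\alpha,\gamma). \]
Call $t$ \emph{long} if $h(t)$ is at distance more than $6L$ from every multiple
of $d$. Call a path in $M$ with ends on $\partial M$ \emph{essential} if it is
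not homotopic into $\partial M$ rel endpoints.

\begin{proposition}\label{loops}
Suppose that $d>6L$. Let $w=s_1t_1\cdots s_kt_k$, with $k\ge1$, be a loop in
which each $s_i$ is an essential path disjoint from $S$, each $t_i$ is a path in
$\partial M$, and $t_1,\dots,t_{k-1}$ are long. Then $w$ is not null-homotopic in
$M(\gamma)$.
\end{proposition}

Note that nothing is assumed about the length of $t_k$.

\begin{proof}
Suppose that $w$ is a counterexample. Then $w$ lies in the normal closure of
$\gamma$ in $\pi_1M$. So there are a disc $Q\subset\R^2$ with $r\ge0$ holes and a
map $f\colon Q\to M$ which takes the outer boundary to $w$, and the boundary of
each hole to a multiple of $\gamma$ in $\partial M$. Among all counterexamples and
all such maps, choose one with $k+r$ least. None of the multiples is zero, or we
could fill in that hole. Also $k+r\ge2$, since $s_1$ is essential.

Homotope $f$ so that the $t_i$ and the boundaries of the holes are straight, and
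then make it transverse to $S$. Shrink each hole, and each arc $t_i$ of
$\partial Q$, to a point. These $k+r$ points are the vertices of a graph $\Gamma$
in the plane, whose edges are the arcs of $f^{-1}(S)$. Closed components of
$f^{-1}(S)$ are ignored. The vertex $t_k$ lies on the unbounded face, and every
other vertex has valence greater than $6L$. The arcs $s_i$ miss the edges and so
lie in the unbounded face. Hence each bounded face comes from a region of $Q$
bounded by edges and by segments mapped to $\partial M$.

There is no monogon. Indeed, on lifting one to $\widetilde M$ we would find a path
in a single sheet joining consecutive lines $\ell_j,\ell_{j+1}$ of a horosphere,
against Lemma~\ref{strip}(i).

By Lemma~\ref{planar} there are parallel edges $e_0,\dots,e_L$ joining distinct
vertices $u$ and $v$. The bigons between them form a rectangle in $Q$, which we
lift to $\widetilde M$. Its sides on $u$ and $v$ lift to horospheres $P$ and $P'$.
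The side on $u$ is straight, so $e_0$ and $e_L$ lift to sheets $\Sigma_j$ and
$\Sigma_{j\pm L}$ meeting $P$. Both sheets also meet $P'$, so $P'=P$ by
Lemma~\ref{strip}(ii). Thus $f|e_0$ is homotopic rel endpoints into $\partial M$.

Cut $Q$ along $e_0$ and attach a copy of this homotopy to each side of the cut, so
that both new boundary arcs map into $\partial M$. There are two cases.

\emph{One of $u,v$ is a hole.} The cut merges this hole with the other vertex,
whose homotopy class in $\partial M$ changes by a multiple of $\gamma$. A multiple
of $\gamma$ remains a multiple of $\gamma$, and a long path remains long. So we
have a counterexample with the same $k$ and with $r-1$ holes.

\emph{The two vertices are $t_i$ and $t_j$, with $i<j$.} The cut divides $Q$ in
two. One piece has at most $r$ holes and has outer boundary
\[ s_{i+1}t_{i+1}\cdots t_{j-1}s_j\,t, \]
where $t$ is a path in $\partial M$. The paths $t_{i+1},\dots,t_{j-1}$ are long,
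so this is a counterexample with $j-i<k$ in place of $k$.

In either case $k+r$ was not least.
\end{proof}

\subsection{The surface group}

\begin{proof}[Proof of \ref{main}]
Put $n=6L+1$ and $K=2n$. Let $S'$ be a parallel copy of $S$, disjoint from $S$,
and let
\[ F=\partial(S'\times[0,1])=(S'\times\{0,1\})\cup A,
   \qquad A=\partial S'\times[0,1]. \]
This is a closed connected orientable surface with $\chi(F)=2\chi(S)<0$. Define
$g\colon F\to M$ to be the projection to $S'$ on $S'\times\{0,1\}$, and on the
tubes $A$ put
\[ g(x,y)=x+(0,ny)\in\R^2/\Z^2=\partial M. \]
Suppose that $\Delta(\alpha,\gamma)>K$, so that $d>2nb>6L$. The image of a path
crossing a tube from one end to the other has $h=\pm nb$, and is therefore long.

Base $F$ at a point of $A$. Represent a given element of $\pi_1F$ by a product
$t_0s_1t_1\cdots s_kt_k$, with each $t_i$ a path in $A$, each $s_i$ a path in
$S'\times\{0,1\}$, and $k$ least. Each of $t_1,\dots,t_{k-1}$ crosses a tube,
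since otherwise it could be pushed into $S'\times\{0,1\}$ and combined with its
two neighbours. Likewise no $s_i$ is homotopic rel endpoints into the boundary of
its copy of $S'$. So a lift of $g(s_i)$ joins two different boundary lines of a
lift of $S'$. These lie on different horospheres, by Lemma~\ref{strip}(i) applied
to $S'$, and so $g(s_i)$ is essential.

If $k\ge1$, Proposition~\ref{loops} now applies to the image of the conjugate loop
$s_1t_1\cdots s_k(t_kt_0)$, and shows that our element is nontrivial in
$\pi_1M(\gamma)$. The kernel of $\pi_1F\to\pi_1M(\gamma)$ therefore lies in the
cyclic group carried by the tube containing the base point. A closed surface group
of genus at least two has no nontrivial cyclic normal subgroup, so the kernel is
trivial.
\end{proof}

\subsection{The proof of Lemma \ref{planar}}\label{euler}

We first dispose of loops, that is, edges with both ends at one vertex. If there
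are any, take an innermost one, based at $v$ and bounding an open disc $D$. As $D$
is not a monogon, it contains a vertex, and every vertex in $D$ has valence greater
than $6L$. Replace $\Gamma$ by the subgraph consisting of $v$ and everything in
$D$; the bounded faces of this subgraph are faces of $\Gamma$. So we may assume
that $\Gamma$ has no loops, that it has $V\ge2$ vertices, and that all but one of
them have valence greater than $6L$.

Suppose that every family of parallel edges has at most $L$ members. Collapse each
maximal family to one edge, and let $E$ be the number of edges that remain. All
vertices but one still have valence greater than $6$, so
\[ E>3(V-1). \]
There are now no monogons or bigons, so each bounded face $R$ has at least
$3\chi(R)$ sides. Summing over the bounded faces gives $3\sum\chi(R)\le2E$. The
unbounded face, completed by the point at infinity, has Euler characteristic at
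most $1$. Euler's formula for the sphere therefore gives
\[ 1\le V-E+\sum\chi(R)\le V-\tfrac13E, \]
that is, $E\le3(V-1)$. This is a contradiction. \qed

\end{document}
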